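\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\bG}{\mathbf G}\newcommand{\bT}{\mathbf T}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bJ}{\mathbf J}\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}\textbf{\large A Direct Proof of the Buturlakin--Khramova Criterion\\ for Solvable $\pi$-Hall Subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsc{Abstract}. Buturlakin and Khramova showed that a finite group with a $\{p,q\}$-Hall subgroup for all $p,q\in\pi$ has a solvable $\pi$-Hall subgroup. We prove this without the classification of Hall subgroups in groups of Lie type and without the existence criteria for Hall subgroups in extensions. The classification of finite simple groups is still used.
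\bigskip

\section{Introduction}

For a set of primes $\pi$, a \textit{$\pi$-Hall subgroup} of a finite group is a $\pi$-subgroup whose index has no prime divisor in $\pi$. The set of prime divisors of $|G|$ is denoted by $\pi(G)$.

P.~Hall \cite{Hall56} conjectured that a finite group with $\{p,q\}$-Hall subgroups for all primes $p$ and $q$ is solvable. Z.~Arad and M.~Ward \cite{AW} deduced this from the classification of finite simple groups. A.A.~Buturlakin and A.P.~Khramova extended their result to an arbitrary set of primes; see \cite{YB} for a recent application.

\begin{theorem}[\cite{BK}]\label{t:main} A finite group $G$ has a solvable $\pi$-Hall subgroup exactly when it has a $\{p,q\}$-Hall subgroup for all $p,q\in\pi$.
\end{theorem}

The proof in \cite{BK}, the only one known to us, passes to almost simple groups by reworking a theorem of Gross \cite{Gross86} and applying the existence criterion of Revin and Vdovin \cite{RV11}. It then compares, family by family, the conditions for pairs of primes with the conditions for $\pi$. Both sets of conditions come from the classification of Hall subgroups in groups of Lie type \cite{Gross95,VR02,RV06,RV10}, which takes more than a hundred pages and uses in turn the classification of maximal subgroups of odd index.

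The purpose of this paper is to replace all of that by one argument. In a group of Lie type whose characteristic is not in $\pi$, an induction on centralizers puts the $\{p,q\}$-Hall subgroups into normalizers of maximal tori, with some extra care for $\{2,3\}$. One of these normalizers then contains a solvable $\pi$-Hall subgroup. We never have to decide which Hall subgroups exist. Apart from the classification of finite simple groups and the standard theory of reductive groups, we quote only the Hall subgroups of alternating and sporadic groups and a few entries of the Atlas.

Theorem~\ref{t:main} follows by a Frattini argument from the next statement.

\begin{prop}\label{p:simple} Let $S$ be a nonabelian finite simple group and $\pi\subseteq\pi(S)$. Suppose that $S$ has a $\{p,q\}$-Hall subgroup for all $p,q\in\pi$.

$(1)$ If $\pi\ne\{2,3\}$, then $S$ has an $\Aut(S)$-invariant conjugacy class of solvable $\pi$-Hall subgroups.

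$(2)$ If $\pi=\{2,3\}$, then $\Aut(S)$ acts as a $2$-group on the set of conjugacy classes of $\pi$-Hall subgroups of $S$.
\end{prop}

Several ideas are borrowed. Invariant classes play the same role in \cite{BK}, and our Frattini argument follows \cite{RV14}. The connection between Hall subgroups and normalizers of tori, including the conclusions of Lemma~\ref{l:two} and Corollaries~\ref{c:pair} and~\ref{c:23}, is known from \cite{Gross95,VR02,RV06,RV10}; our contribution is to reach it directly. The induction is modelled on the Borel--Serre and Springer--Steinberg argument for supersolvable subgroups \cite{SS}. The commuting subgroups $SL_2$ in Lemma~\ref{l:key} are Aschbacher's fundamental subgroups \cite{Asch}.

Section 2 contains the quoted results and three computations with orders of tori. The induction is carried out in Section 3. Sections 4 and 5 prove Proposition~\ref{p:simple} and Theorem~\ref{t:main}.

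\section{Notation and Preliminaries}

We write $G\in C_\pi^s$ if the $\pi$-Hall subgroups of $G$ exist, are solvable and are conjugate. For a prime $s$, the $s$-adic valuation is $v_s$ and the $s$-part of $m$ is $m_s$.

\begin{lemma}[see \cite{Hall56}]\label{l:basic} Let $A\trianglelefteq G$.

$(1)$ If $H$ is $\pi$-Hall in $G$, then $H\cap A$ and $HA/A$ are $\pi$-Hall in $A$ and $G/A$.

$(2)$ If $A,\,G/A\in C_\pi^s$, then $G\in C_\pi^s$. In particular, solvable groups lie in $C_\pi^s$.

$(3)$ Two $\pi$-Hall subgroups with Sylow towers for the same ordering of $\pi$ are conjugate. So the class of a Hall subgroup with a Sylow tower is $\Aut(G)$-invariant.
\end{lemma}

\begin{lemma}[{\cite[Theorems 8.1, 8.2]{VR11}, \cite{Atlas}}]\label{l:lists}
$(1)$ Let $X$ be $\Alt_m$ with $m\geqslant5$, or one of $PSU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, the nonabelian composition factors of the Weyl groups of type $E$. If $X$ has a $\{p,q\}$-Hall subgroup for distinct $p,q\in\pi(X)$, then $\{p,q\}=\{2,3\}$ and $X\in C_{\{2,3\}}^s$.

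$(2)$ In a sporadic group or the Tits group, any two $\{p,q\}$-Hall subgroups with $\{p,q\}\neq\{2,3\}$ are conjugate. For these groups the hypothesis of Proposition~\ref{p:simple} holds with $|\pi|\geqslant3$ only for $J_1$ and $\pi=\{2,3,7\}$, where $2^3{:}7{:}3$ is $\pi$-Hall.
\end{lemma}

Algebraic groups are set in bold, and reductive groups are connected. General references are \cite{GLS,MT}. Let $\bG$ be a simple algebraic group of adjoint type and rank $n$ in characteristic $\ell$, with Weyl group $W$ and Steinberg endomorphism $F$. Put $S=O^{\ell'}(\bG^F)={}^dX_n(Q)$. For an $F$-stable maximal torus $\bT$ of an $F$-stable reductive subgroup $\bM$, let $\nu_{\bM}(\bT)$ be the number of its $\bM^F$-conjugates. Recall that $\bM^F=O^{\ell'}(\bM^F)\bT^F$. For $\bM=\bG$ we drop the subscript and put $W(\bT)=N_S(\bT)/(S\cap\bT)$. Thus
$$\nu(\bT)=|S:N_S(\bT)|,\qquad |\bG^F|=|\bT^F|\cdot|W(\bT)|\cdot\nu(\bT).$$

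Suppose that $S$ is not a Suzuki or Ree group. Then $F$ acts on the characters of $\bT$ as $Qw$ with $w$ of finite order, $W(\bT)=C_W(w)$, and $|\bT^F|=\det(Q-w)$. The characteristic polynomial of $w$ divides the order polynomial of $\bG^F$. For a prime $s\ne\ell$ let $e(s)$ be the order of $Q$ modulo $s$ (modulo $4$ if $s=2$). If $d\ne e(s)$, then $v_s(\Phi_d(Q))\leqslant1$, and for odd $s$ equality holds just when $d/e(s)$ is a power of $s$. Let $a(s)$ be the multiplicity of $\Phi_{e(s)}$ in the order polynomial. We call $\bT$ \textit{$s$-large} if $\Phi_{e(s)}$ also has multiplicity $a(s)$ in the characteristic polynomial of $w$. This property depends only on $e(s)$.

We use the following standard facts.

(A) The number of $F$-stable maximal tori of $\bM$ is a power of $\ell$. The number $\nu_{\bM}(\bT)$ is multiplicative over the $F$-orbits of simple factors of $\bM$. It divides $\nu(\bT)$ if $\bT$ is maximal in $\bG$ and $N_S(\bT)$ normalizes $\bM$.

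(B) If $V$ is a finite solvable $\ell'$-subgroup of a reductive group, then $C(V)^\circ$ is reductive and $C(V)/C(V)^\circ$ is solvable. (Apply Steinberg's theorem on semisimple automorphisms \cite[\S8]{St68} along a composition series of $V$.)

(C) If $e(s)\leqslant2$, the $s$-large tori are conjugate. For them $w=\gamma$ if $e(s)=1$ and $w=-\gamma$ if $e(s)=2$, where $\gamma$ permutes a system of simple roots.

(D) If $S$ has type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$, ${}^3D_4$ or $F_4$, and $r\in\pi(S)\setminus\{2,3,\ell\}$, then the $F$-stable maximal tori containing Sylow $r$-subgroups of $S$ are conjugate.

Facts (C) and (D) come from the conjugacy of generic Sylow tori \cite{BM,EM}, whose centralizers are maximal tori in these cases.

\medskip
For classical $S$, the number $\nu(\bT)$, the group $W(\bT)$ and largeness may be computed in $GL_m(Q)$, $GU_m(Q)$, $Sp_{2m}(Q)$ (for types $B$ and $C$) or $SO^\pm_{2m}(Q)$. Put $x=Q,-Q,Q^2,Q^2$ respectively, and let $f(s)$ be the order of $x$ modulo $s$. The torus $\bT$ is given by a permutation of $m$ coordinates, signed in the last two cases. A cycle of length $\lambda$ contributes to $|\bT^F|$ a factor $Q^\lambda\pm1$ dividing $x^\lambda-1$. The group $W(\bT)$ has index at most $2$ in a direct product of groups $A\wr\Sym_k$, where $A$ is abelian of order $\lambda$ or $2\lambda$ for a cycle length $\lambda$. Apply (A) to the product of the classical groups on the individual cycles. For every prime $s\ne\ell$ not dividing $\nu(\bT)$ and every cycle length $\lambda$, this gives
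\begin{equation}\label{e:cycle}
v_s\Bigl(\prod_{i=1}^{\lambda-1}(x^i-1)\Bigr)\leqslant v_s(2\lambda).
\end{equation}

\begin{lemma}\label{l:classical} Let $S$ be classical, and suppose that $s\in\pi(S)\setminus\{2,\ell\}$ does not divide $\nu(\bT)$. Then all cycles of $\bT$ have length at most $s$. If $f(s)\ne s-1$, as is always the case when $x=Q^2$, then $\bT$ is $s$-large and its longest cycle has length $f(s)$.
\end{lemma}

\begin{proof} Put $f=f(s)$. By \eqref{e:cycle}, $\lfloor(\lambda-1)/f\rfloor\leqslant v_s(\lambda)$. So either $\lambda\leqslant f$, or $\lambda=s$ and $f=s-1$.

Let $f\neq s-1$, so that $2f\leqslant s-1$. The cycles whose factors are divisible by $s$ have length $f$; let there be $b$ of them. Let $L$ be the classical group on the other $k=m-bf$ coordinates. If $k>0$, then (A) gives the second inequality in
$$\Bigl\lfloor\frac{k-1}f\Bigr\rfloor\leqslant v_s(|L|)\leqslant v_s(k!)\leqslant\frac{k-1}{s-1}\leqslant\frac{k-1}{2f}.$$
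Hence $k\leqslant f<s$, and $s$ does not divide $|L|$. So $b>0$, and the order formula shows that $\Phi_{e(s)}$ has multiplicity $b$ for the whole group, as it has for the torus.
\end{proof}

\begin{lemma}\label{l:E} Let $\bG$ have type $E$, and suppose that $s\in\pi(S)\setminus\{2,3,\ell\}$ does not divide $\nu(\bT)$. Then $\bT$ is $s$-large.
\end{lemma}

\begin{proof} Put $e=e(s)$, $a=a(s)$ and $v=v_s(\Phi_e(Q))$. Suppose that $\Phi_e$ has multiplicity $a-k<a$ for $w$. A Sylow $s$-subgroup $U$ of $W(\bT)$ has order $|\bG^F:\bT^F|_s\geqslant s^k$. So $s$ divides $|W|$ and is $5$ or $7$. If $a=n$, then $v_s(|\bG^F|)=nv+v_s(|W|)$ and $v_s(|\bT^F|)<nv$, which is impossible. The remaining values of $(n,s,\varphi(e),a)$ are
$$(6,5,1,4),\ (6,5,2,2),\ (7,5,2,2),\ (7,7,2,3),\ (8,5,2,4),\ (8,7,2,4).$$
The kernel of $\Phi_e(w)$ in the rational span of the roots has dimension $a-k<s-1$ over $\mathbb Q(\zeta_e)$, so $U$ acts trivially on it. Thus $U$ is faithful on the quotient, and $n-(a-k)\varphi(e)\geqslant k(s-1)$. This leaves only $n\leqslant7$, $s=5$, $e=4$ and $a-k=1$. Then $w$ has order divisible by $4$ and commutes with an element of order $5$. But neither $\pm W(E_6)$ nor $W(E_7)$ has an element of order $20$.
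\end{proof}

\begin{lemma}\label{l:two} Let $\ell$ be odd, let $S$ not be a Ree group, and let $Q\equiv\varepsilon=\pm1\pmod4$. The tori $\bT$ with $\nu(\bT)$ odd are exactly the $2$-large ones. So they are conjugate and have $w=\varepsilon\gamma$ as in {\rm(C)}. Moreover, $|S\cap\bT|$ is even for these tori.
\end{lemma}

\begin{proof} By (A), some $\nu(\bT)$ is odd. By (C), the first claim follows once we show that every such $\bT$ is $2$-large. Put $a=a(2)$ and $v=v_2(Q-\varepsilon)\geqslant2$, and let $a'$ be the multiplicity of $\varepsilon$ as an eigenvalue of $w$. Apart from ${}^3D_4$ and ${}^2D_n$ with $n$ even, the $\ell'$-part of $|\bG^F|$ is $\pm\prod(y^{d_i}-1)$, where $y=\pm Q$ and the $d_i$ are the degrees of $W$. Therefore
$$v_2(|\bG^F|)=av+(n-a)+v_2(|W|),\qquad v_2(|\bT^F|)\leqslant a'v+(n-a'),$$
which forces $a'=a$. For ${}^2D_n$, all cycles have length $1$ by \eqref{e:cycle}. If $w$ were $-\varepsilon$ on two or more coordinates, the same computation in the orthogonal group on all such coordinates would make $\nu(\bT)$ even, by (A). So $a'\geqslant n-1=a$ when $n$ is even. For ${}^3D_4$ the claim is read off from the seven classes of tori \cite{DM}.

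The highest root $\alpha$ satisfies $w\alpha=\varepsilon\alpha$. Its subgroup of type $A_1$ is therefore $F$-stable, and $\alpha^\vee(\sqrt{-1})$ is a nontrivial $2$-element of $S\cap\bT$.
\end{proof}

\section{Reduction to the Normalizer of a Torus}

In the next lemma, as in Lemma~\ref{l:two}, the finite group $S$ need not be simple.

\begin{lemma}\label{l:key} Let $p\ne\ell$, and let $H$ be a solvable subgroup of $S$ containing a Sylow $p$-subgroup $P$ of $S$. Let $V$ be an elementary abelian normal $p$-subgroup of $H$ with $O_p(H/C_H(V))=1$. Then $V$ centralizes a nontrivial torus of $\bG$, unless
\begin{center}
$p\leqslant3$, $\bG$ has type $A_{p-1}$ and $|V|=p^2$, \quad or \quad $S={}^2G_2(Q)$ and $|V|=8$.
\end{center}
If $S=P\Omega_8^+(Q)$, then $V$ centralizes a maximal torus.
\end{lemma}

\begin{proof} Assume that $V$ lies in no torus and that we are not in an excluded case. Then $S$ is not a Suzuki or Ree group, for there $V$ would have rank at most $2$, and centralizers of semisimple elements are connected.

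Put $X=H/C_H(V)$. Its Fitting subgroup $O$ is a $p'$-group containing $C_X(O)$. In Steps 2 and 3 we reach a contradiction by finding a subgroup $Y\cong C_p\times C_p$ of $X$ that centralizes $O$. Both times we use that $O=\langle C_O(y)\mid 1\ne y\in Y\rangle$.

\smallskip
\textit{Step 1. $P$ permutes an $F$-stable set $\Delta$ of pairwise commuting subgroups of type $A_{p-1}$.}

Let $p=2$. By (A), $P$ normalizes a torus $\bT$ as in Lemma~\ref{l:two}, and induces a Sylow $2$-subgroup of $W(\bT)$. This contains the reflection in a long root $\alpha$ with $w\alpha=\varepsilon\alpha$. The reflections in the $P$-conjugates of $\alpha$ generate a $2$-group, so any two of these roots are proportional or orthogonal. Let $\Delta$ consist of their subgroups $SL_2$. For $P\Omega^+_8(Q)$ there are four of them.

Let $p$ be odd. An elementary abelian $p$-subgroup lies in a torus unless $p$ is a torsion prime \cite{St75}. So either $S=PSL_m^\eta(Q)$ with $p\mid(m,Q-\eta)$, or $p=3$ and $\bG$ has type $F_4$ or $E_n$, or $p=5$ and $\bG$ has type $E_8$. In the first case take the $m/p$ diagonal blocks of size $p$. In the others take the factors of
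$$A_2^2<F_4,\qquad A_2^3<E_6<E_7,\qquad A_2^4<E_8,\qquad A_4^2<E_8.$$
By the order formula, suitable $F$-stable forms of these subgroups (see \cite{LSS}) have normalizers of index prime to $p$.

With one exception, we may choose an $F$-stable $\bJ\in\Delta$ of type $SL_p^\eta(Q)$ with $p\mid Q-\eta$. Then $P_J=P\cap O^{\ell'}(\bJ^F)$ is a Sylow subgroup of $O^{\ell'}(\bJ^F)$. The exception is $E_8$ with $p=5$ and $5\mid Q^2+1$. There $\Delta=\{\bJ,F(\bJ)\}$, and the finite group has type $SU_5(Q^2)$. In all cases $N_P(\bJ)$ induces on $\bJ$ a group of order at least $p^{p-1}$.

\smallskip
\textit{Step 2. $V$ normalizes $\bJ$.}

Suppose that $\bJ^v\ne\bJ$ with $v\in V$. Then $|\Delta|\geqslant p$, so $\bJ$ is $F$-stable. For $g\in P_J$ put $t_g=g^{-1}g^v\in V$. If $p$ is odd, then $t_g^v=t_g$ gives $g\in\bJ^v\bJ^{v^2}$. So $P_J$ centralizes $\bJ$, which is false.

Let $p=2$. Take a quaternion subgroup $R\leqslant P_J$ of order $8$, with central involution $z$. From $t_g^2=1$ for $g\in R$ of order $4$ we get $z^v=z$. Thus the orthogonal long roots $\alpha,\beta$ of $\bJ,\bJ^v$ are such that $\alpha^\vee+\beta^\vee$ is even on all roots. This happens only in types $B_n$ ($n\geqslant2$) and $D_n$ ($n\geqslant3$), with $\alpha,\beta=e_1\pm e_2$ in suitable coordinates. So $\bG$ is $SO_N$ modulo scalars, $N\geqslant5$, and $\bJ\bJ^v=SL_2\otimes SL_2=SO(U)$ for a nondegenerate $4$-space $U$.

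The elements $t_g$ with $g\in R$ of order $4$ have $(-1)$-eigenspaces of dimension $2$. The group they generate contains $z$. Its weight spaces are $U^\perp$ and four nondegenerate lines in $U$, and $R/\langle z\rangle$ permutes these lines regularly. Since $N\ne4$, the elements $t_g$ and $-t_g$ are not conjugate. Hence the preimage $\widetilde C$ of $C_H(V)$ in $SO_N$ centralizes every $t_g$, and acts on each of the four lines by signs. Let $\widetilde V$ be the preimage of $V$. The elements of $[\widetilde C,\widetilde V]$ are scalars acting trivially on a line, so $[\widetilde C,\widetilde V]=1$.

It follows that $X$ permutes the weight spaces of $\widetilde V$ faithfully. The image $Y$ of $R$ is a four-group, which is regular on the four lines and fixes all other weight spaces. For $1\ne y\in Y$, the group $C_O(y)$ permutes the four lines and centralizes a double transposition of them. Having odd order, it fixes each line. So $O$ and $Y$ have disjoint supports and commute, a contradiction.

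\smallskip
\textit{Step 3. $V$ centralizes a maximal torus of $\bJ$.}

Otherwise the group $\overline V\leqslant PGL_p$ induced by $V$ on $\bJ$ has a nonabelian, hence irreducible, preimage in $SL_p$. Then $\overline V$ has order $p^2$, is self-centralizing, and has normalizer $p^2.SL_2(p)$. By Step 1, $p^{p-1}\leqslant p^3$, so $p\leqslant3$. Now $\bJ\ne\bG$, the group $\bJ$ is isomorphic to $SL_p$, and $P_J$ is nonabelian.

Put $Z=Z(\bJ)$. By Schur's lemma, $[V,P_J]\leqslant V\cap\bJ\leqslant Z$. So $Y=P_J/Z$ centralizes $\overline V$ and, being noncyclic, equals $\overline V$. Thus $Y$ embeds in $X$, and $[V,y]=Z$ for $1\ne y\in Y$. Each $C_O(y)$ normalizes $Z$, and hence so does $O$. As $Y$ is trivial on $Z$ and on $V/Z$, the same holds for $[O,Y]$. So $[O,Y]$ is a $p$-subgroup of $O$, and $[O,Y]=1$, a contradiction.

For $P\Omega_8^+(Q)$ we have $p=2$, and Steps 2 and 3 apply to all four members of $\Delta$. This gives a torus of dimension $4$.
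\end{proof}

From now on $S$ is simple.

\begin{prop}\label{p:torus} Let $H$ be a $\{p,q\}$-Hall subgroup of $S$, where $p,q\ne\ell$. Let $\bM$ be an $F$-stable reductive subgroup of $\bG$ normalized by $H$. Then one of the following holds.

$(1)$ $H$ normalizes an $F$-stable maximal torus of $\bM$.

$(2)$ $\{p,q\}=\{2,3\}$, and $H$ normalizes an $F$-stable semisimple subgroup $\bN\leqslant\bM$ which has only factors of type $A_1$ and is not centralized by $O_2(H)$.

$(3)$ $S={}^2G_2(Q)$, $\{p,q\}=\{2,7\}$, and $H$ has a normal Sylow $2$-subgroup.
\end{prop}

\begin{proof} We use induction on $\dim\bM$, and assume that (2) and (3) fail. Put $D=O^{\ell'}(\bM^F)$. Its image in the adjoint quotient $\overline\bM$ is $\overline D=K_1\times\dots\times K_t$, with one factor for each $F$-orbit of simple factors. The group $H$ is solvable by Burnside's theorem. The image of $H\cap D$ is a product of $\{p,q\}$-Hall subgroups $H_i$ of the $K_i$.

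Suppose that all $H_i$ are trivial. Then $H$ acts coprimely on $\overline D$, which is transitive on the maximally split tori of $\bM$. Glauberman's fixed point lemma gives (1).

Now let $H_1\ne1$, and let $V_1$ be a minimal nontrivial $N_H(K_1)$-invariant subgroup of $H_1$. Let $V$ be the direct product of its $H$-conjugates. By Clifford's theorem $V_1$ is a completely reducible $H_1$-module. So Lemma~\ref{l:key} applies to $V_1\leqslant H_1\leqslant K_1$, viewed in a simple factor $\bK$ of $\overline\bM$. Since $N_H(K_1)$ is irreducible on $V_1$, the exceptions are ruled out as follows.
\begin{itemize}
\item In type $A_1$ with $|V_1|=4$ we have $\{p,q\}=\{2,3\}$. The preimage of $V$ in $H\cap D$ is nilpotent and normal in $H$. So (2) holds for the product of the factors in the $\langle H,F\rangle$-orbit of $\bK$.
\item In type $A_2$ with $|V_1|=9$ we also have $\{p,q\}=\{2,3\}$. But $H_1\leqslant3^2.SL_2(3)$, while $16$ divides $|K_1|$.
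\item In type ${}^2G_2$ with $|V_1|=8$ we have $K_1=S$, and (3) holds.
\end{itemize}
Thus $C_{\overline\bM}(V)^\circ$ is nontrivial. It is also proper, reductive, $F$-stable and $H$-invariant. Apply induction to the identity component of its preimage in $\bM$. We get an $F$-stable $H$-invariant torus $\bR$ which is not central in $\bM$. Induction applied to $C_{\bM}(\bR)$ gives (1).
\end{proof}

\begin{cor}\label{c:pair} Let $p<q$ lie in $\pi(S)\setminus\{\ell\}$, with $q\geqslant5$. Let $H$ be a $\{p,q\}$-Hall subgroup of $S$ which is not as in Proposition~\ref{p:torus}$(3)$. Then $H$ normalizes an $F$-stable maximal torus $\bT$ with $q\nmid|W(\bT)|$, so $\bT$ contains a Sylow $q$-subgroup of $S$. If $S$ is not a Suzuki or Ree group, then $\bT$ is $q$-large, and every $q$-large torus contains a Sylow $q$-subgroup of $S$.
\end{cor}

\begin{proof} Proposition~\ref{p:torus} provides $\bT$, and $\nu(\bT)$ is prime to $pq$. The composition factors of $W(\bT)$ have $\{p,q\}$-Hall subgroups. So none of them is a group from Lemma~\ref{l:lists}(1) of order divisible by $pq$.

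If $S$ is classical, all cycles have length at most $p$, by Lemmas~\ref{l:classical} and~\ref{l:two}. Also $k<q$ in every factor $A\wr\Sym_k$. Hence $q\nmid|W(\bT)|$.

In type $E$, the torus is $q$-large by Lemma~\ref{l:E}. If $q$ divides $|W(\bT)|$, then some $\Phi_{e(q)q^i}$ with $i>0$ divides the order polynomial. This happens in two ways. In the first, $a(q)=n$, so $W(\bT)=W$, which was excluded above. In the second, $\bG=E_8$, $q=5$ and $|\bT^F|=(Q^2+1)^4$. Then $p\leqslant3$ and $|\bG^F|_p\geqslant p^8|W|_p$, so $p$ divides $\nu(\bT)$, which is false. In all other types $W$ is a $\{2,3\}$-group.

Finally, $\bT$ is $q$-large because $q\nmid|\bG^F:\bT^F|$. The order of $w$ is prime to $q$ because $w^6\in W(\bT)$. So $|\bG^F|_q=|\bT^F|_q=\Phi_{e(q)}(Q)_q^{a(q)}$, which proves the last claim.
\end{proof}

\begin{cor}\label{c:23} If $Q\equiv\pm1\pmod{12}$ and $S$ has $\{2,3\}$-Hall subgroups, then one of them normalizes an $F$-stable maximal torus.
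\end{cor}

\begin{proof} Choose a $\{2,3\}$-Hall subgroup $H$ and an $F$-stable $H$-invariant torus $\bR$ with $\dim\bR$ as large as possible. If $\bR$ is not a maximal torus, Proposition~\ref{p:torus} gives a subgroup $\bN\leqslant C_{\bG}(\bR)$ as in (2). Modulo its centre, $D=O^{\ell'}(\bN^F)$ is a product of groups $PSL_2(Q_i)$, where $Q_i$ is a power of $Q$. So $Q_i\equiv\varepsilon_i=\pm1\pmod{12}$.

The maximal tori of $\bN$ of type $\prod(Q_i-\varepsilon_i)$ form one $H$-invariant $D$-class. Its size $\prod Q_i(Q_i+\varepsilon_i)/2$ is prime to $6$. The stabilizer in $HD$ of such a torus $\bR'$ is solvable, so it contains a $\{2,3\}$-Hall subgroup of $S$. This subgroup normalizes $\bR\bR'$, contrary to the choice of $\bR$.
\end{proof}

\section{The Proof of Proposition~\ref{p:simple}}

By Sylow's theorem we may assume that $|\pi|\geqslant2$. For alternating and sporadic groups and the Tits group, $\Out(S)$ is a $2$-group, and $\Out(J_1)=1$. So Lemma~\ref{l:lists} settles these groups. Let $S=O^{\ell'}(\bG^F)$ be of Lie type.

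\medskip
\textbf{Case 1: $\ell\in\pi$.} Let $B$ be a Borel subgroup of $S$, and let $H$ be an $\{\ell,q\}$-Hall subgroup with $q\in\pi\setminus\{\ell\}$. As $H$ contains a Sylow $\ell$-subgroup, Tits' lemma (see \cite[\S2.6]{GLS}) gives a parabolic subgroup $M$ with $O^{\ell'}(M)\leqslant H\leqslant M$. In particular, $M$ is solvable. If $M$ is not a Borel subgroup, then $H$ involves a solvable group of Lie rank one, so $Q\leqslant3$ and $\{\ell,q\}=\{2,3\}$.

Let $\pi\ne\{2,3\}$. We claim that no prime of $\pi$ divides $|S:B|$. Otherwise $Q\leqslant3$, and some $r\in\pi$ with $r\geqslant5$ divides $|B|$ but not $|S:B|$. For $Q\leqslant3$, a prime $r\geqslant5$ divides $|B|$ only if $S={}^3D_4(Q)$ and $r\mid Q^2+Q+1$. But then $r$ also divides $|S:B|$. This proves the claim, and the $\pi$-Hall subgroups of the Borel subgroups form the required class.

Let $\pi=\{2,3\}$. An automorphism fixing the class of $M$ fixes the class of $H$. Unless $S=P\Omega_8^+(Q)$, a subgroup of index at most $2$ in $\Aut(S)$ fixes all classes of parabolic subgroups. In $P\Omega_8^+(Q)$ the index of $M$ is divisible by $Q+1$, so $Q>3$ and $M$ is a Borel subgroup.

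\medskip
\textbf{Case 2: $\ell\notin\pi$ and $\pi\ne\{2,3\}$.} If $|\pi|=2$, a $\pi$-Hall subgroup has a normal Sylow subgroup, by Corollary~\ref{c:pair} or Proposition~\ref{p:torus}(3). Then Lemma~\ref{l:basic}(3) applies. Let $|\pi|\geqslant3$, and write $\bT_{pq}$ for a torus given by Corollary~\ref{c:pair} for $\{p,q\}\subseteq\pi$.

Suppose that $S$ is one of the groups in (D). Choose $r\in\pi$ with $r\geqslant5$. For ${}^2G_2(Q)$ take $r\ne7$, which is possible as $3\notin\pi$. The tori $\bT_{sr}$ with $s\in\pi\setminus\{r\}$ are conjugate by (D). So their normalizers form an $\Aut(S)$-invariant class of solvable subgroups of $\pi'$-index, and we are done.

Now $S$ is classical or of type $E$. Put $p=\min\pi$ and $\tau=\pi\setminus\{p,3\}$. We claim that
\begin{center}
\textit{for some $r\in\tau$, the torus $\bT=\bT_{pr}$ is $q$-large for every $q\in\tau$.}
\end{center}
If $p=2$, all the $\bT_{2q}$ are conjugate by Lemma~\ref{l:two}, and the claim follows. Let $p$ be odd. The claim is clear if $e$ is constant on $\tau$. For distinct $q,r\in\tau$ consider $\bT_{qr}$.

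In type $E$ this torus is $q$-large and $r$-large by Lemma~\ref{l:E}. Every cyclotomic factor of the order polynomial, taken with its multiplicity, has degree greater than $n/2$. So $e(q)=e(r)$.

In the classical case, $q$ divides $|\bT_{pq}^F|$ and the cycles of $\bT_{pq}$ have length at most $p$. So $f(q)\leqslant p<q-1$ for every $q\in\tau$. By Lemma~\ref{l:classical}, both $f(q)$ and $f(r)$ equal the length $f$ of the longest cycle of $\bT_{qr}$. If $x=\pm Q$, then $e(q)=e(r)$. If $x=Q^2$, the same lemma shows that $\bT_{pq}$ is $p$-large and $f(p)=f$. So $e$ takes at most the two values $f$ and $2f$ on $\pi$. If it takes both, choose $r$ with $e(r)\ne e(p)$. The claim is proved.

By Corollary~\ref{c:pair}, $S\cap\bT$ contains an abelian $\tau$-Hall subgroup $A$ of $S$. It is normalized by a Sylow $p$-subgroup $P$ of $S$. If $\pi=\tau\cup\{p\}$, then $AP$ is a $\pi$-Hall subgroup with a Sylow tower, and we are done.

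It remains to treat $2,3\in\pi$. Now $w=\varepsilon\gamma$ has order at most $2$, so $e(r)\leqslant2$. By (C), $\bT$ is conjugate to $\bT_{3r}$. Hence $N_S(\bT)$ has $\pi'$-index, and its class is $\Aut(S)$-invariant by Lemma~\ref{l:two}. It suffices to show that $N_S(\bT)\in C_\pi^s$, so we may assume that $W(\bT)$ is not solvable.

Suppose that $3\mid Q+\varepsilon$. If $\gamma=1$, then $|\bT^F|=(Q-\varepsilon)^n$ is prime to $3$, so $|\bG^F|_3=|W|_3$. By the order formula this occurs only in type $A_2$, where $W$ is solvable. If $\gamma\ne1$, then $S$ is classical, since in type $E_6$ the group $W(\bT)=W(F_4)$ is solvable. Here $x$ is $Q^2$ or $-\varepsilon Q$, so $f(3)=1$. By Lemma~\ref{l:classical}, $\bT$ is $3$-large as well as $2$-large. This is impossible, as $\{e(2),e(3)\}=\{1,2\}$ and $a(2)+a(3)>n$.

Thus $Q\equiv\varepsilon\pmod{12}$. By Corollary~\ref{c:23} and Lemma~\ref{l:two}, $N_S(\bT)$ contains a $\{2,3\}$-Hall subgroup of $S$. The nonabelian composition factors of $N_S(\bT)$ are among the groups of Lemma~\ref{l:lists}(1), and no prime of $\tau$ divides their orders. So they lie in $C_\pi^s$, and so does $N_S(\bT)$.

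\medskip
\textbf{Case 3: $\ell\notin\pi=\{2,3\}$.} Let $H$ be a $\pi$-Hall subgroup, $P$ a Sylow $2$-subgroup of $H$, and $V=O_2(H)$.

We first show that $\bM=C_{\bG}(V)^\circ$ is a torus. Alternative (2) of Proposition~\ref{p:torus} cannot hold for $\bM$. So $H$ normalizes an $F$-stable maximal torus $\bT$ of $\bM$, and $\nu_{\bM}(\bT)$ is odd. The Sylow $2$-subgroup of $S\cap\bT$ is normalized by $H$, so it lies in $V$ and centralizes $\bM$. If $\bM$ had a simple factor, this would contradict the last assertion of Lemma~\ref{l:two} for that factor. Thus $\bM$ is a torus, and $C_S(V)$ is solvable by (B).

If $\theta\in\Aut(S)$ centralizes $P$, then $h$ and $h^\theta$ act alike on $V$ for all $h\in H$. So $H$ and $H^\theta$ are $\pi$-Hall in the solvable group $HC_S(V)$, and are conjugate. By Sylow's theorem, an automorphism centralizing some Sylow $2$-subgroup therefore fixes every class of $\pi$-Hall subgroups.

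Field automorphisms of odd order have this property. Indeed, they centralize a group of the same type, or of type $G_2$ inside ${}^3D_4$, over a subfield over which $\mathbb F_Q$ has odd degree, and this subgroup has odd index. Next, by (A), $P$ normalizes an $F$-stable maximal torus $\bT_0$ of $\bG$. Let $A$ be the odd part of $\bT_0^F$. Then $A=C_A(P)[A,P]$ and $[A,P]\leqslant S$, so $C_A(P)$ covers the odd part of $\bG^F/S$. Unless $S=P\Omega_8^+(Q)$, the group $\bG^F$ and the field automorphisms generate a subgroup of index at most $2$ in $\Aut(S)$, and the result follows.

Finally, we show that $S=P\Omega_8^+(Q)$ has only one class. Let $\mathbf L$ be the connected centralizer of a minimal normal subgroup of $H$. By Lemma~\ref{l:key} it is a proper subgroup of maximal rank. By (A), $P$ normalizes an $F$-stable maximal torus $\bT_1$ of $\mathbf L$. By Lemma~\ref{l:two} this torus has $w=\varepsilon$, and $P$ induces a Sylow $2$-subgroup of $W(D_4)$. The latter is the stabilizer of a subsystem $4A_1$, and is transitive on the other $16$ roots, which generate $D_4$. So $\mathbf L$ is $\bT_1$ or has type $A_1^4$. In the second case $|N_S(\mathbf L)|_3=(Q^2-1)_3^4<|S|_3$, which is impossible. Hence $H$ lies in the solvable group $N_S(\bT_1)$, which is unique up to conjugacy. \qed

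\section{The Proof of Theorem~\ref{t:main}}

A solvable $\pi$-Hall subgroup of $G$ has $\{p,q\}$-Hall subgroups for all $p,q\in\pi$, and these are Hall subgroups of $G$.

For the converse we use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. We first find a solvable $\pi$-Hall subgroup $U$ of $N$ with $G=NN_G(U)$. This is trivial if $N$ is abelian. Otherwise $N=S^{g_1}\times\dots\times S^{g_k}$, where $S$ is nonabelian simple and $g_1,\dots,g_k$ is a right transversal of $N_G(S)$. By Lemma~\ref{l:basic}(1), Proposition~\ref{p:simple} applies to $S$ and $\pi\cap\pi(S)$.

Some class of solvable $\pi$-Hall subgroups of $S$ is $N_G(S)$-invariant. This is part (1) of the proposition unless $\pi\cap\pi(S)=\{2,3\}$. In that case, take a $\{2,3\}$-Hall subgroup $H$ of $G$ containing a Sylow $2$-subgroup $P$ of $N_G(S)$. Then $P$ fixes the class of $H\cap S$. By part (2), $N_G(S)$ and $P$ induce the same group on the set of classes, so $N_G(S)$ fixes it too.

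Take $U_0$ in an invariant class and put $U=U_0^{g_1}\times\dots\times U_0^{g_k}$. For $g\in G$ write $g_ig=hg_j$ with $h\in N_G(S)$. Then $U_0^{g_ig}$ is conjugate to $U_0^{g_j}$ in $S^{g_j}$. So $U^g$ is conjugate to $U$ in $N$, and $G=NN_G(U)$.

By induction, $N_G(U)/N_N(U)\cong G/N$ has a solvable $\pi$-Hall subgroup $L/N_N(U)$. By the Schur--Zassenhaus theorem, the $\pi'$-group $N_N(U)/U$ has a complement $K/U$ in $L/U$. The group $K$ is solvable of order $|N|_\pi|G/N|_\pi$, so it is a $\pi$-Hall subgroup of $G$. \qed

\begin{thebibliography}{99}

\bibitem{AW} Z.~Arad, M.~Ward. New criteria for the solvability of finite groups. {\it J. Algebra} \textbf{77} (1982), 234--246.
\bibitem{Asch} M.~Aschbacher. A characterization of Chevalley groups over fields of odd order. {\it Ann. of Math.} \textbf{106} (1977), 353--468.
\bibitem{BM} M.~Brou\'e, G.~Malle. Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis. {\it Math. Ann.} \textbf{292} (1992), 241--262.
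\bibitem{BK} A.\,A.~Buturlakin, A.\,P.~Khramova. A criterion for the existence of a solvable $\pi$-Hall subgroup in a finite group. {\it Comm. Algebra} \textbf{48}:3 (2020), 1305--1313; arXiv:1810.05350.
\bibitem{Atlas} J.\,H.~Conway, R.\,T.~Curtis, S.\,P.~Norton, R.\,A.~Parker, R.\,A.~Wilson. {\it Atlas of Finite Groups.} Oxford Univ. Press, 1985.
\bibitem{DM} D.\,I.~Deriziotis, G.\,O.~Michler. Character table and blocks of finite simple triality groups ${}^3D_4(q)$. {\it Trans. Amer. Math. Soc.} \textbf{303} (1987), 39--70.
\bibitem{EM} M.~Enguehard, J.~Michel. The Sylow subgroups of a finite reductive group. {\it Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{13}:2 (2018), 227--247.
\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon. {\it The Classification of the Finite Simple Groups, Number 3.} Amer. Math. Soc., 1998.
\bibitem{Gross86} F.~Gross. On the existence of Hall subgroups. {\it J. Algebra} \textbf{98}:1 (1986), 1--13.
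\bibitem{Gross95} F.~Gross. Odd order Hall subgroups of the classical linear groups. {\it Math. Z.} \textbf{220} (1995), 317--336.
\bibitem{Hall56} P.~Hall. Theorems like Sylow's. {\it Proc. London Math. Soc.} (3) \textbf{6} (1956), 286--304.
\bibitem{LSS} M.\,W.~Liebeck, J.~Saxl, G.\,M.~Seitz. Subgroups of maximal rank in finite exceptional groups of Lie type. {\it Proc. London Math. Soc.} (3) \textbf{65} (1992), 297--325.
\bibitem{MT} G.~Malle, D.~Testerman. {\it Linear Algebraic Groups and Finite Groups of Lie Type.} Cambridge Univ. Press, 2011.
\bibitem{RV06} D.\,O.~Revin, E.\,P.~Vdovin. Hall subgroups of finite groups. {\it Contemp. Math.} \textbf{402} (2006), 229--263.
\bibitem{RV10} D.\,O.~Revin, E.\,P.~Vdovin. On the number of classes of conjugate Hall subgroups in finite simple groups. {\it J. Algebra} \textbf{324}:12 (2010), 3614--3652.
\bibitem{RV11} D.\,O.~Revin, E.\,P.~Vdovin. Existence criterion for Hall subgroups of finite groups. {\it J. Group Theory} \textbf{14}:1 (2011), 93--101.
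\bibitem{RV14} D.\,O.~Revin, E.\,P.~Vdovin. Frattini argument for Hall subgroups. {\it J. Algebra} \textbf{414} (2014), 95--104; arXiv:1401.7719.
\bibitem{SS} T.\,A.~Springer, R.~Steinberg. Conjugacy classes. {\it Lecture Notes in Math.} \textbf{131}, Springer (1970), 167--266.
\bibitem{St68} R.~Steinberg. Endomorphisms of linear algebraic groups. {\it Mem. Amer. Math. Soc.} \textbf{80} (1968).
\bibitem{St75} R.~Steinberg. Torsion in reductive groups. {\it Adv. Math.} \textbf{15} (1975), 63--92.
\bibitem{VR02} E.\,P.~Vdovin, D.\,O.~Revin. Hall subgroups of odd order in finite groups. {\it Algebra and Logic} \textbf{41}:1 (2002), 8--29.
\bibitem{VR11} E.\,P.~Vdovin, D.\,O.~Revin. Theorems of Sylow type. {\it Russian Math. Surveys} \textbf{66}:5 (2011), 829--870.
\bibitem{YB} N.~Yang, A.\,A.~Buturlakin. A generalization of the Arad--Ward theorem on Hall subgroups. arXiv:2501.05865.
\end{thebibliography}
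\end{document}
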